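\documentclass[11pt,letterpaper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{float,algorithm,algpseudocode}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Simpler polytope rounding via Gibbs sampling in a random basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K\subseteq\R^n$ be a polytope with $m$ defining inequalities that lies between balls of radii $r$ and $R$ about the origin. Mangoubi and Vishnoi proved that $\tilde O(mn^{4.5}\,\mathrm{polylog}(\frac1\epsilon,\frac Rr))$ arithmetic operations suffice to put $K$ in near-isotropic position with probability $1-\epsilon$. Their proof, and the later improvements, depend on progress on the Kannan--Lov\'asz--Simonovits (KLS) conjecture. We give a short, elementary proof of their theorem. It uses no isoperimetric inequality, conductance bound, warm start or fast matrix multiplication. We replace the constraints by a piecewise linear penalty and run the Gibbs sampler in a random orthonormal basis. Every step costs $O(m\log m)$ operations, and a change-of-variables argument of Ascolani, Lavenant and Zanella, which we include in full, shows that $\tilde O(n^3)$ steps suffice from a cold start. Rounding then takes $\tilde O(\sqrt n)$ rounds of $\tilde O(n)$ independent samples.
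\end{abstract}

\section{Introduction}

Many algorithms for sampling and volume computation begin by finding coordinates in which a convex body has about the same variance in every direction. Following \cite{MV}, call a convex body \emph{in $a$-isotropic position} if the mean $\mu$ and covariance $\Sigma$ of its uniform distribution obey $a^{-2}I\preceq\Sigma\preceq a^2I$ and $|\mu|\le a/10$. We write $|\cdot|$ for the Euclidean norm and $B$ for its unit ball.

\begin{problem}[\bf Isotropic rounding]\label{prob}
The input consists of $A\in\R^{m\times n}$, $b\in\R^m$ and radii $r,R>0$ for which $K=\{x:Ax\le b\}$ satisfies $rB\subseteq K\subseteq RB$. Find $\hat\Sigma\succ0$ and $\hat\mu$ that place $\hat\Sigma^{-1/2}(K-\hat\mu)$ in $2$-isotropic position.
\end{problem}

\noindent We give a new proof of the main theorem of Mangoubi and Vishnoi \cite{MV}.

\begin{theorem}[\bf Main theorem: Rounding a polytope]\label{thm:main}
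For each $\epsilon\in(0,1)$, Algorithm~\ref{alg:round} solves Problem~\ref{prob} with probability at least $1-\epsilon$. It always halts within $O\big(mn^{4.5}\log^{12}\frac{mR}{\epsilon r}\big)$ arithmetic operations.
\end{theorem}

\noindent This is the bound $\tilde O(mn^{4.5}\,\mathrm{polylog}(\frac1\epsilon,\frac Rr))$ of \cite{MV}, where $\tilde O$ also suppresses logarithms of $m$ and $n$.

The proof in \cite{MV} speeds up the ball walk by postponing the inspection of distant facets. It builds on the analysis of the speedy walk \cite{KLS} and on the $O(n^{1/4})$ bound for the KLS constant obtained by stochastic localization \cite{LeeV}. Jia, Laddha, Lee and Vempala \cite{JLLV} round any convex body with $\tilde O(n^{3.5})$ membership queries, which gives a second proof. Liu, Peng, Stepin and Tang \cite{LPST} recently reached $\tilde O(n^3)$ queries. Both use a polylogarithmic KLS bound \cite{Klartag}. A proof of the KLS conjecture has now been presented \cite{BKL}, but even with that input granted, these arguments must analyze a walk near a hard boundary and supply it with warm starts. Applying the batching of \cite{JLLV} to the older algorithm of Lov\'asz and Vempala \cite{LV} would trade the KLS input for fast matrix multiplication and retain the analysis of hit-and-run. The recent sampler of \cite{GSTY} has cost quadratic in $m$, so it does not give the theorem for all $m$.

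Our contribution is the simplicity of the proof; faster algorithms are known (Table~\ref{tab}). We prove Theorem~\ref{thm:main} from the four textbook facts listed in Section~\ref{sec:alg}, none of which concerns Markov chains.

\begin{table}[H]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Reference & Cost of rounding & Basis of the mixing bound\\
\hline
\cite{LV} & $mn^5$ & conductance of hit-and-run, localization\\
\cite{MV} & $mn^{4.5}$ & speedy walk, $n^{1/4}$ KLS bound\\
\cite{JLLV} & $mn^{4.5}$; $mn^{3.7}$ with fast multiplication & ball walk, Gaussian cooling, polylog KLS\\
\cite{LPST} & $n^3$ membership queries & reflected kinetic dynamics, polylog KLS\\
Here & $mn^{4.5}$ & Lemmas~\ref{lem:ALZ} and \ref{lem:mix}\\
\hline
\end{tabular}
\caption{\small Rounding algorithms, with logarithmic factors omitted.}\label{tab}
\end{table}

\paragraph{Application to volume computation.} As in \cite{MV}, rounding can be followed by the volume algorithm of Cousins and Vempala \cite{CV}.

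\begin{corollary}[\bf Volume]\label{cor:vol}
For $K$ as in Problem~\ref{prob} and $\epsilon,\delta\in(0,1)$, a $(1+\delta)$-approximation of $\mathrm{Vol}(K)$ can be found with probability $1-\epsilon$ in $\tilde O\big(mn^{4.5}\,\mathrm{polylog}(\frac1\epsilon,\frac Rr)+mn^4\delta^{-2}\,\mathrm{polylog}(\frac1\delta,\frac1\epsilon)\big)$ operations.
\end{corollary}

\paragraph{Application to sampling.} The last round of our algorithm already draws nearly uniform points.

\begin{corollary}[\bf Sampling]\label{cor:samp}
Within the time bound of Theorem~\ref{thm:main} one can draw a point whose law is at total variation (TV) distance at most $\epsilon$ from the uniform distribution on $K$.
\end{corollary}

\paragraph{Key technical ideas.} A move along a coordinate axis changes $Ax$ at cost $O(m)$. Mangoubi and Vishnoi point this out, and set coordinate hit-and-run aside for lack of a mixing bound. Kook and Vempala \cite{KV} have since bounded its relaxation time on isotropic bodies by $\tilde O(n^3)$, again through a KLS bound. Our observation is that \emph{in a random basis, every facet normal has coordinates about $\sqrt n$ times smaller than its length}. Once the constraints are softened, this saves a factor of $n$ in the mixing bound, and a crude bound on the diameter can then take the place of the KLS constant.

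The other ingredients are borrowed. Lemma~\ref{lem:ALZ} and its proof are due to Ascolani, Lavenant and Zanella \cite{ALZ} (see also \cite{Power}); we work on a cube, where no approximation argument is needed. The perturbation step in Lemma~\ref{lem:mix} is that of Holley and Stroock \cite{HS}, used as in \cite{CMT}. Exponential damping outside a body goes back to Applegate and Kannan \cite{AK}, and flattening vectors by a random rotation is a familiar device (see, e.g., \cite{AC}). The annealing schedule and Lemma~\ref{lem:anneal} come from Lov\'asz and Vempala \cite{LV} and from Kalai and Vempala \cite{KalaiV}, who also re-estimate the covariance in every round. Lemma~\ref{lem:cov} is a standard form of Rudelson's theorem \cite{Rudelson}.

\section{Our algorithms}\label{sec:alg}

\paragraph{Notation.} Let $A_j$ be the rows of $A$; we discard any zero rows. Since $K$ is bounded, $m>n$. For $t\ge0$ let $\pi_t$ be the probability density on $K$ proportional to $e^{-t\|x\|_\infty}$, and let $\E_t$ denote expectation over $X\sim\pi_t$. Thus $\pi_0$ is uniform. An ellipsoid $c+TB$, with $T$ invertible, \emph{fits} $\pi_t$ if
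\begin{gather}
x\in K\quad\text{and}\quad t\|x\|_\infty\le2n\qquad\text{for all }x\in c+TB,\label{fit1}\\
\E_t|T^{-1}(X-c)|\le100\sqrt n.\label{fit2}
\end{gather}
We count operations on real numbers, including comparisons, square roots, $\exp$, $\log$, and drawing a uniform or Gaussian variable. (Remark~\ref{rem:exp} shows how to run the chain without $\exp$ and $\log$.)

\paragraph{Standard facts.} Besides basic properties of relative entropy (convexity, monotonicity under marginals, Pinsker's inequality), we use the following.
\begin{enumerate}
\item[(S1)] (Pr\'ekopa \cite{Prekopa}) Integrating out variables of a log-concave function gives a log-concave function.
\item[(S2)] (Borell \cite{Borell}) If $X$ has a log-concave density on $\R^d$ and $\Pr(|X|\le\rho)\ge\frac23$, then $\Pr(|X|>s\rho)\le2^{-s/2}$ for $s\ge1$. Taking $\rho=3\E|X|$ and integrating gives $(\E|X|^2)^{1/2}\le13\,\E|X|$.
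\item[(S3)] (Spherical caps \cite[Lemma 2.2]{Ball}) A uniform unit vector $\theta\in\R^n$ has $\Pr(|\theta_1|>s)\le2e^{-ns^2/2}$ for $s\ge0$.
\item[(S4)] (Matrix Bernstein \cite[Theorem 1.4]{Tropp}) If $\xi,\xi_1,\dots,\xi_N\in\R^d$ are i.i.d., $|\xi|\le\rho$ and $\E\xi\xi^\top\preceq I$, then $\Pr\big(\|\frac1N\sum_j\xi_j\xi_j^\top-\E\xi\xi^\top\|_{\rm op}>\gamma\big)\le2d\,e^{-N\gamma^2/(3\rho^2)}$ for $0<\gamma\le1$.
\end{enumerate}

\paragraph{Algorithm 1 (Sampling).} Given an ellipsoid with $Ac<b$, substitute $x=c+Ty$. The polytope becomes $P=\{y:\langle u_j,y\rangle\le1\text{ for all }j\}$, where $u_j=(A_jT)^\top/(b_j-A_jc)$. On all of $\R^n$ define
\begin{equation}\label{eq:V}
\phi(y)=t\|c+Ty\|_\infty,\qquad g(y)=\max\big\{0,\ \max_j\langle u_j,y\rangle-1\big\},\qquad V=\phi+12n\,g.
\end{equation}
A \emph{Gibbs step} for a density on the cube $Q=[-\ell,\ell]^n$ picks a uniformly random coordinate and redraws it from its conditional distribution given the others. For a target error $\delta\in(0,\frac12]$ we set
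\begin{gather}
J=\lceil\log(2/\delta)\rceil,\quad \eta=\frac{\delta}{8J},\quad M=2n(m+1),\quad L=\log\frac{2nM}{\eta},\quad \ell=4000L^{3/2},\quad \Lambda=20\sqrt{nL},\notag\\
\mathcal I=\big\lceil15\,n^2\ell^2\Lambda^2\,\log M\,\log(n\ell\Lambda/\eta^2)\big\rceil.\label{eq:I}
\end{gather}

\begin{algorithm}[H]
\caption{Sampling}\label{alg:sample}
\textbf{input:} $A$, $b$, $t\ge0$, an ellipsoid $c+TB$, and $\delta$
\begin{algorithmic}[1]
\For{each of $J$ independent trials}
\State Draw a uniformly random orthogonal matrix $W$ and a uniform point $z\in Q$
\State Apply to $z$ a sequence of $\mathcal I$ Gibbs steps for the density proportional to $e^{-V(Wz)}$ on $Q$
\State If $Wz\in P$, \Return $c+TWz$
\EndFor
\State \Return $c$
\end{algorithmic}
\end{algorithm}

\paragraph{Algorithm 2 (Rounding).} Define $t_1>t_2>\dots>t_k=0$ by $t_1=n/r$ and
\[
t_{i+1}=t_i\big/\big(1+\tfrac1{2\sqrt n}\big)\quad\text{if }t_i>1/R,\qquad\qquad t_{i+1}=0\quad\text{if }0<t_i\le1/R.
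\]
Then $k=O(\sqrt n\log(2nR/r))$. Let $N=\lceil Cn\log^3(4nk/\epsilon)\rceil$, with $C$ the constant of Lemma~\ref{lem:cov}.

\begin{algorithm}[H]
\caption{Rounding}\label{alg:round}
\textbf{input:} $A$, $b$, $r$, $R$, $\epsilon$
\begin{algorithmic}[1]
\State Set $c=0$ and $T=rI$
\For{$i=1$ to $k$}
\State Halt with failure unless $T$ is invertible and $Ac<b$
\State Draw $X_1,\dots,X_N$ by independent calls to Algorithm~\ref{alg:sample} with $t=t_i$ and $\delta=\epsilon/(2kN)$
\State Set $\hat\mu=\frac1N\sum_jX_j$ and $\hat\Sigma=\frac1N\sum_j(X_j-\hat\mu)(X_j-\hat\mu)^\top$
\State Set $c=\hat\mu$, and find $T$ with $TT^\top=\hat\Sigma/40^2$ by Cholesky factorization
\EndFor
\State \Return $\hat\Sigma,\hat\mu$
\end{algorithmic}
\end{algorithm}

\section{Technical overview of the proof of Theorem \ref{thm:main}}

\paragraph{Counting Gibbs steps.} A penalty of slope $O(n)$ keeps most of the mass of $e^{-V}$ inside $P$. So $V$ is a maximum of affine functions whose gradients have length $O(n)$, and most of the mass lies within distance $\tilde O(\sqrt n)$ of the origin. In a random basis, these gradients have entries $\tilde O(\sqrt n)$ and a typical point has entries $\tilde O(1)$. On the cube $Q$, the potential is therefore within an additive constant of a function with curvature $\tilde\Omega(1/n)$ in every direction and $\tilde O(n)$ along each axis. The Gibbs sampler needs about $n$ times the ratio of these curvatures, or $\tilde O(n^3)$ steps. It contracts relative entropy, which is only polynomially large at the start, so no warm start is needed.

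\paragraph{Rounding by annealing.} The mean and covariance of $\pi_{t_i}$ give an ellipsoid that fits $\pi_{t_{i+1}}$. This ellipsoid is all that passes between rounds. Up to logarithms, the total cost is
\[
\sqrt n\text{ rounds}\ \times\ n\text{ samples}\ \times\ n^3\text{ steps}\ \times\ m\text{ operations}.
\]

\paragraph{Organization of the rest of the paper.} Section~\ref{sec:sample} analyzes Algorithm~\ref{alg:sample}. Section~\ref{sec:round} analyzes Algorithm~\ref{alg:round} and proves Theorem~\ref{thm:main}. The corollaries follow in Section~\ref{sec:cor}.

\section{Sampling from a well-rounded position}\label{sec:sample}

\subsection{Mixing time of the Gibbs sampler on a cube}

All densities in this subsection are continuous and strictly positive on $Q=[-\ell,\ell]^n$. Write $p_{-i}$ for the marginal of $p$ with $z_i$ integrated out, and put
\[
D(p\|\sigma)=\int p\log\frac p\sigma,\qquad D_i(p\|\sigma)=D(p\|\sigma)-D(p_{-i}\|\sigma_{-i}).
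\]

\begin{lemma}[after \cite{ALZ}]\label{lem:ALZ}
Let $\sigma\propto e^{-U}$ on $Q$, where $U$ is smooth, $\nabla^2U\succeq\alpha I$ with $\alpha>0$, and $\partial_i^2U\le\beta$ for each $i$. Then $D(p\|\sigma)\le\frac\beta\alpha\sum_iD_i(p\|\sigma)$ for every density $p$.
\end{lemma}

\begin{proof}
Define the Knothe map $S:Q\to Q$ one coordinate at a time. The value $S_i(z)$ depends only on $z_1,\dots,z_i$. As a function of $z_i$, it is the increasing bijection of $[-\ell,\ell]$ that carries the conditional density $p(\cdot\mid z_1,\dots,z_{i-1})$ of the $i$th coordinate to $\sigma(\cdot\mid S_1,\dots,S_{i-1})$. Its derivative $\partial_iS_i$ is the ratio of these two conditional densities, evaluated at $z_i$ and $S_i$, and so is continuous and positive. Multiplying over $i$ gives
\begin{equation}\label{eq:jac}
\prod_i\partial_iS_i(z)=\frac{p(z)}{\sigma(S(z))}.
\end{equation}
Let $\tau=\alpha/\beta\le1$ and $h=S(z)-z$. Let $q^{(i)}$ be the image of $p$ under $z\mapsto z+\tau h_ie_i$. This map is an increasing $C^1$ bijection of each chord of $Q$ parallel to $e_i$. Hence $q^{(i)}_{-i}=p_{-i}$ and $q^{(i)}(z+\tau h_ie_i)=p(z)/(1-\tau+\tau\partial_iS_i)$. It follows that
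\begin{equation}\label{eq:one}
-D_i(p\|\sigma)\le D(q^{(i)}\|\sigma)-D(p\|\sigma)=\E_{z\sim p}\big[U(z+\tau h_ie_i)-U(z)-\log(1-\tau+\tau\partial_iS_i)\big].
\end{equation}
The two hypotheses on $U$, together with $\beta\tau=\alpha$, give
\[
\sum_i\big[U(z+\tau h_ie_i)-U(z)\big]\le\tau\Big(\langle\nabla U(z),h\rangle+\frac\alpha2|h|^2\Big)\le\tau\big(U(S(z))-U(z)\big)=\tau\log\frac{\sigma(z)}{\sigma(S(z))}.
\]
Concavity of the logarithm and \eqref{eq:jac} give
\[
\sum_i\log(1-\tau+\tau\partial_iS_i)\ge\tau\sum_i\log\partial_iS_i=\tau\log\frac{p(z)}{\sigma(S(z))}.
\]
Summing \eqref{eq:one} over $i$ therefore yields $-\sum_iD_i(p\|\sigma)\le-\tau D(p\|\sigma)$.
\end{proof}

\begin{lemma}\label{lem:mix}
Let $\ell,\Lambda\ge1$, $M\ge2$ and $\eta\in(0,1)$. Let $F=\max_{j\le M}v_j$, where the $v_j$ are affine and $\|\nabla v_j\|_\infty\le\Lambda$, and let $\sigma\propto e^{-F}$ on $Q$. After the number $\mathcal I$ of Gibbs steps given by \eqref{eq:I}, a uniform point of $Q$ has law within TV distance $\eta$ of $\sigma$.
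\end{lemma}

\begin{proof}
Put $\lambda=\log M$ and
\[
U(z)=\frac1\lambda\log\sum_je^{\lambda v_j(z)}+\frac{|z|^2}{n\ell^2}.
\]
Then $F\le U\le F+2$ on $Q$. The Hessian of the first term is $\lambda$ times the covariance of the vectors $\nabla v_j$ under weights proportional to $e^{\lambda v_j(z)}$. So Lemma~\ref{lem:ALZ} applies to $U$ with $\alpha=2/(n\ell^2)$ and $\beta=\alpha+\lambda\Lambda^2$, and $\beta/\alpha\le\kappa:=2n\ell^2\Lambda^2\log M$.

To pass from $U$ to $F$, fix a density $p$ and let $f=pe^F$. For a continuous weight $w>0$ on $Q$, put
\[
H(w)=\min_{a>0}\int_Q\Big(f\log\frac fa-f+a\Big)w.
\]
Define $H_i(w)$ in the same way, but let $a$ range over positive continuous functions that do not depend on $z_i$. The expression in parentheses is nonnegative, so $H$ and $H_i$ are monotone in $w$. The minimizers are the $w$-averages of $f$ over $Q$ and over $z_i$, respectively. Substituting them shows that
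\[
H(w)=\Big(\int fw\Big)D(p_w\|\sigma_w),\qquad H_i(w)=\Big(\int fw\Big)D_i(p_w\|\sigma_w),
\]
where $p_w\propto fw$ and $\sigma_w\propto w$ are probability densities. Since $e^{-U}\le e^{-F}\le e^2e^{-U}$, Lemma~\ref{lem:ALZ} gives
\[
D(p\|\sigma)=H(e^{-F})\le e^2H(e^{-U})\le e^2\kappa\sum_iH_i(e^{-U})\le e^2\kappa\sum_iH_i(e^{-F})=e^2\kappa\sum_iD_i(p\|\sigma).
\]

Redrawing $z_i$ turns $p$ into the continuous positive density $p_{-i}\,\sigma/\sigma_{-i}$, whose entropy relative to $\sigma$ is $D(p\|\sigma)-D_i(p\|\sigma)$. By convexity, a Gibbs step thus multiplies $D(p\|\sigma)$ by at most $1-1/(e^2\kappa n)$. For the uniform start, $D(p\|\sigma)\le\max_QF-\min_QF\le2n\ell\Lambda$. As $2e^2<15$, after $\mathcal I$ steps the relative entropy is at most $2\eta^2$. Pinsker's inequality finishes the proof.
\end{proof}

\subsection{Bounding the mass outside the polytope}

\begin{lemma}\label{lem:penalty}
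If $c+TB$ fits $\pi_t$, then the function $V$ in \eqref{eq:V} is a maximum of $M=2n(m+1)$ affine functions with gradients of length at most $14n$, and $\int_{\R^n}e^{-V}\le\frac43\int_Pe^{-V}$.
\end{lemma}

\begin{proof}
The function $\phi$ is the maximum of the $2n$ affine functions $\pm t(c+Ty)_i$. By \eqref{fit1} these are at most $2n$ in absolute value on $B$, so their gradients have length at most $2n$. Also $B\subseteq P$, so $|u_j|\le1$. A sum of two maxima is the maximum of the pairwise sums, which proves the first claim.

For $s\ge0$, convexity gives $\phi((1+s)y)\ge\phi(y)+s(\phi(y)-\phi(0))\ge\phi(y)-2ns$. Hence
\[
\int_{(1+s)P}e^{-\phi}=(1+s)^n\int_Pe^{-\phi((1+s)y)}\,dy\le e^{3ns}\int_Pe^{-\phi}.
\]
Since $\{g\le s\}=(1+s)P$, and $V=\phi$ on $P$,
\[
\int_{\R^n}e^{-V}=\int_0^\infty12n\,e^{-12ns}\Big(\int_{(1+s)P}e^{-\phi}\Big)ds\le\frac{12n}{9n}\int_Pe^{-V}.\qedhere
\]
\end{proof}

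\subsection{Bounding the accuracy and running time of Algorithm \ref{alg:sample}}

\begin{lemma}\label{lem:sampler}
Algorithm~\ref{alg:sample} always halts within $O(mn^3\log^8(m/\delta))$ operations. If $c+TB$ fits $\pi_t$, the law of its output is within TV distance $\delta$ of $\pi_t$.
\end{lemma}

\begin{proof}
\emph{Accuracy.} Let $\nu\propto e^{-V}$ on $\R^n$. By Lemma~\ref{lem:penalty}, $\nu(P)\ge\frac34$. Moreover $\nu(\cdot\mid P)$ is $\pi_t$ written in the variable $y$. For a fixed vector $v$, (S3) and a union bound over the coordinates give
\begin{equation}\label{eq:flat}
\Pr\big(\|W^\top v\|_\infty>|v|\sqrt{2L/n}\big)\le2ne^{-L}=\eta/M.
\end{equation}
We use this twice. First apply it to the $M$ gradients in Lemma~\ref{lem:penalty}, noting that $14n\sqrt{2L/n}\le\Lambda$. With probability at least $1-\eta$ over $W$, Lemma~\ref{lem:mix} applies to $F(z)=V(Wz)$. For such $W$, the point $Wz$ produced by a trial is within TV distance $\eta$ of $\nu(\cdot\mid WQ)$.

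Next let $Y\sim\nu$ be independent of $W$. By \eqref{fit2} and Markov's inequality, $\Pr(|Y|\le900\sqrt n)\ge\frac34\cdot\frac89=\frac23$. So (S2) gives $\Pr(|Y|>2700L\sqrt n)\le2^{-3L/2}\le\eta$. Applying \eqref{eq:flat} to $Y$, and using $2700L\sqrt{2L}\le\ell$, we get $\Pr(Y\notin WQ)\le2\eta$. The TV distance from $\nu(\cdot\mid WQ)$ to $\nu$ equals $1-\nu(WQ)$, so its average over $W$ is at most $2\eta$.

The $J$ trials therefore produce independent points, each within TV distance $4\eta$ of $\nu$. If they were exact samples from $\nu$, all would miss $P$ with probability at most $4^{-J}$, and otherwise the first one in $P$ would have law $\nu(\cdot\mid P)$. The total error is at most $4J\eta+4^{-J}\le\delta$.

\emph{Running time.} In each trial, we generate $W$ by Gram--Schmidt on a Gaussian matrix and form $TW$ and all $W^\top u_j$, at cost $O(mn^2)$. We store the $m$ numbers $\langle W^\top u_j,z\rangle$ and the vector $c+TWz$, and update them in $O(m)$ operations when one coordinate of $z$ changes. Along a coordinate chord, $\phi(Wz)$ and $g(Wz)$ are then upper envelopes of $2n$ and $m+1$ known lines. Sorting by slope and scanning computes both envelopes in $O(m\log m)$ operations. The conditional density thus consists of $O(m)$ exponential pieces, and we sample it by inverting its distribution function in closed form. Finally, $\mathcal I=O(n^3L^6)$, $J=O(L)$ and $L=O(\log(m/\delta))$.
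\end{proof}

\begin{remark}\label{rem:exp}
At a polylogarithmic extra cost, the Gibbs steps can avoid $\exp$ and $\log$. Let $v$ be the potential on the chord, shifted to have minimum $0$. By convexity, for $s\ge1$ the interval $\{v\le s\}$ is at most $s$ times as long as $\{v\le1\}$. So $\{v\le h\}$ misses only an $O(he^{-h})$ fraction of the mass, and a uniform point of it, kept with probability $e^{-v}$, survives with probability at least $1/(eh)$. Using $h^2$ attempts, and a Taylor polynomial of degree $O(h)$ for $e^v$, gives TV error $e^{-\Omega(h)}$ per step. For a suitable $h=O(L)$ these errors sum to less than $\delta$.
\end{remark}

\section{Rounding a polytope}\label{sec:round}

\subsection{Bounding the estimation error}

Call $(\hat\mu,\hat\Sigma)$ \emph{accurate} for a distribution with mean $\mu$ and covariance $\Sigma$ if
\[
|\Sigma^{-1/2}(\hat\mu-\mu)|\le\tfrac1{40}\qquad\text{and}\qquad\tfrac12\Sigma\preceq\hat\Sigma\preceq2\Sigma.
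\]

\begin{lemma}\label{lem:cov}
There is a universal constant $C$ with the following property. For $\zeta\in(0,1)$, the empirical mean and covariance of $N=\lceil Cn\log^3(2n/\zeta)\rceil$ independent samples from a log-concave density on $\R^n$ are accurate with probability at least $1-\zeta$.
\end{lemma}

\begin{proof}
By affine invariance assume $\mu=0$ and $\Sigma=I$. For a sample $X$ let $\xi=(1,X)\in\R^{n+1}$, so that $\E\xi\xi^\top=I$. Since $\E|X|\le\sqrt n$, the tail bound (S2) provides $\rho=O(\sqrt n\log(2nN/\zeta))$ with
\[
\Pr(|\xi|>\rho)\le\zeta/(2N)\qquad\text{and}\qquad\E\big[|\xi|^2\mathbf 1_{|\xi|>\rho}\big]\le0.01.
\]
Apply (S4) with $\gamma=0.01$ to the truncated vectors $\xi_j\mathbf 1_{|\xi_j|\le\rho}$. Its failure probability is at most $\zeta/2$ when $C$ is large, and some sample is truncated with probability at most $\zeta/2$. Outside these events, $\|\frac1N\sum_j\xi_j\xi_j^\top-I\|_{\rm op}\le0.02$. The blocks of this matrix show that $|\hat\mu|\le0.02$ and $\|\hat\Sigma+\hat\mu\hat\mu^\top-I\|_{\rm op}\le0.02$, which implies accuracy.
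\end{proof}

\subsection{Bounding the change between rounds}

\begin{lemma}[after \cite{LV,KalaiV}]\label{lem:anneal}
For $t>0$ we have $\E_t\|X\|_\infty\le n/t$. For $t=t_i$ and $s=t_{i+1}$ we have $\E_t[(\pi_s/\pi_t)^2]\le3$.
\end{lemma}

\begin{proof}
Let $Z(t)=\int_Ke^{-t\|x\|_\infty}dx$ and, for $t>0$, let $G(t)=t^nZ(t)=\int_{tK}e^{-\|x\|_\infty}dx$. As $K$ is convex and contains $0$, the function $G$ is nondecreasing. So $0\le(\log G)'(t)=n/t-\E_t\|X\|_\infty$.

The set $\{(x,t):Ax\le tb,\ t>0\}$ is convex, so $G$ is log-concave by (S1). If $s>0$, then $t=(1+\gamma)s$ with $\gamma=1/(2\sqrt n)$, and
\[
\E_t\big[(\pi_s/\pi_t)^2\big]=\frac{Z(t)Z(2s-t)}{Z(s)^2}=\frac{G((1+\gamma)s)\,G((1-\gamma)s)}{G(s)^2\,(1-\gamma^2)^n}\le\frac1{1-n\gamma^2}=\frac43.
\]
If $s=0$, then $\pi_0/\pi_t\le e^{tR}\le e$ on $K$, so $\E_t[(\pi_0/\pi_t)^2]=\E_0[\pi_0/\pi_t]\le e$.
\end{proof}

\begin{lemma}\label{lem:fit}
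The ball $rB$ fits $\pi_{t_1}$. If $i<k$ and $(\hat\mu,\hat\Sigma)$ is accurate for $\pi_{t_i}$, then $\hat\mu+TB$ fits $\pi_{t_{i+1}}$ whenever $TT^\top=\hat\Sigma/40^2$.
\end{lemma}

\begin{proof}
For $rB$ and $t_1=n/r$, condition \eqref{fit1} is immediate. Condition \eqref{fit2} holds because $\E_{t_1}|X|\le\sqrt n\,\E_{t_1}\|X\|_\infty\le r\sqrt n$ by Lemma~\ref{lem:anneal}.

Now let $t=t_i$ and $s=t_{i+1}$, and let $\mu,\Sigma$ be the mean and covariance of $\pi_t$. Every $x\in\hat\mu+TB$ has $|\Sigma^{-1/2}(x-\mu)|\le(1+\sqrt2)/40<1/13$. If $f$ is affine and nonconstant, $f(X)$ has a log-concave density by (S1), so Cauchy--Schwarz and (S2) give
\[
|f(x)-\E_tf|\le\tfrac1{13}(\mathrm{Var}_{\pi_t}f)^{1/2}\le\E_t|f|.
\]
For $f(x)=b_j-A_jx$, which is nonnegative on $K$, this yields $f(x)\ge0$. Thus $x\in K$. For $f(x)=x_j$ it yields $|x_j|\le2\E_t\|X\|_\infty\le2n/t$. Since $s<t$, condition \eqref{fit1} holds for $\pi_s$. Finally, by Cauchy--Schwarz, Lemma~\ref{lem:anneal} and accuracy,
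\[
\big(\E_s|T^{-1}(X-\hat\mu)|\big)^2\le3\,\E_t|T^{-1}(X-\hat\mu)|^2\le3\cdot2\cdot40^2\,\big(n+40^{-2}\big)\le100^2n.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition on any history before round $i$ in which all estimates were accurate. By Lemma~\ref{lem:fit}, the current ellipsoid fits $\pi_{t_i}$; in particular the test in Step 3 is passed. The $N$ calls in round $i$ use fresh randomness, so by Lemma~\ref{lem:sampler} their joint law is within TV distance $N\delta=\epsilon/(2k)$ of that of $N$ independent samples from $\pi_{t_i}$. By Lemma~\ref{lem:cov} with $\zeta=\epsilon/(2k)$, the new estimate is accurate with conditional probability at least $1-\epsilon/k$.

Hence, with probability at least $1-\epsilon$, all $k$ estimates are accurate. The last one is then accurate for the uniform distribution $\pi_0$. The covariance of $\hat\Sigma^{-1/2}(K-\hat\mu)$ thus lies between $\frac12I$ and $2I$, and its mean has length at most $\sqrt2/40<1/5$. This body is in $2$-isotropic position.

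For the running time let $\mathcal L=\log\frac{mR}{\epsilon r}$. There are $k=O(\sqrt n\,\mathcal L)$ rounds, each with $N=O(n\mathcal L^3)$ calls of cost $O(mn^3\mathcal L^8)$. The remaining work is $O(Nn^2+mn)$ per round. The total is $O(mn^{4.5}\mathcal L^{12})$.
\end{proof}

\section{Proofs of the corollaries on volume and sampling}\label{sec:cor}

The preceding proof shows that, with probability at least $1-(k-1)\epsilon/k$, round $k$ begins with an ellipsoid $c+TB$ that fits $\pi_0$.

\begin{proof}[Proof of Corollary~\ref{cor:vol}]
Run Algorithm~\ref{alg:round} with $\epsilon/2$ in place of $\epsilon$. When the ellipsoid of round $k$ fits $\pi_0$, the polytope $P=T^{-1}(K-c)$ contains $B$, and a uniform point $Y\in P$ has $\E|Y|^2=O(n)$ by \eqref{fit2} and (S2). For a convex body with these two properties, \cite[Theorem 1.1]{CV} approximates the volume within a factor $1+\delta$, with probability $1-\epsilon/2$, using $n^3\delta^{-2}\,\mathrm{polylog}(n,\frac1\delta,\frac1\epsilon)$ steps. For $P$ each step, including its membership query, costs $O(mn)$ operations. Multiply the answer by $|\det T|$.
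\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:samp}]
Return the first sample of round $k$, or $0$ if the algorithm has halted earlier. By Lemma~\ref{lem:sampler}, the TV error is at most $(k-1)\epsilon/k+\epsilon/(2kN)\le\epsilon$.
\end{proof}

\end{document}
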